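\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exactly solvable tricritical point in explosive percolation on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an interpolation between classical and explosive percolation and prove that it has a first-order line and a critical line meeting at a unique tricritical point.
The order parameter and the susceptibility around this point are determined up to constant factors by the arm probabilities of classical percolation.
This gives $\gamma_t=4093/1638$, $\beta_t=275/3276$, $\nu_t=4/3$, and a critical line that leaves its tangent with exponent $151/91$.
These values are unconditional for one of the two bond rankings that we treat.
\end{abstract}
\maketitle

Whether explosive percolation has a tricritical point on a lattice has been unsettled since Ara\'ujo, Andrade, Ziff, and Herrmann proposed a way to produce one \cite{AAZH}.
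They mixed classical steps, taken with probability $q$, with steps of the best-of-ten version of the product rule \cite{ADS}.
Their simulations on the square lattice indicated a first-order line and a critical line meeting at $q=0.51\pm0.01$, where $\gamma_t=2.9\pm0.1$ and the critical line leaves its tangent with exponent $1.8\pm0.1$.
In this Letter we give an interpolation of this kind for which the phase diagram can be proved and the exponents computed.

Later work put that first-order line in doubt.
With a fixed number $m$ of choices the transition on the complete graph is continuous \cite{RW}, and simulations and heuristic arguments suggest the same in two dimensions \cite{Grass,SCA}.
Other candidates for a tricritical point come from avoiding a spanning cluster \cite{SCA}, from diffusing clusters, and from suppressed growth \cite{Num}; all rely on numerical input.
Analytical results exist for heterogeneous $k$-cores on random graphs, for generalized epidemics through field theory, and for the diluted Potts model \cite{Ana}.
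We know of no proof of a tricritical point for explosive percolation in finite dimension.

Our model differs from that of Ref.~\cite{AAZH} in its explosive step, which consults the same random ranking of the bonds as the classical step.
The dynamics then becomes a flow in the parameter plane of ordinary percolation with a ghost field, and the tricritical point is the trajectory that ends at the classical critical point.
We also prove that both regimes survive when the explosive step uses a best-of-$m$ product rule.
We do not decide the order of the transition in the original model.

Consider a periodic square lattice with $N=L^2$ sites.
Each bond $e$ has a {\it rank} $U_e$ and each site has a {\it mark}, all independent and uniform on $[0,1]$.
The {\it outlet} of a set of sites is the lowest-ranked bond with exactly one end in the set.
The mark of a cluster is the smallest mark of its sites.
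It is a noisy measure of inverse mass, since the smallest of $s$ marks is of order $1/s$.
Starting from the empty lattice, each step occupies one bond:
\begin{itemize}
\item with probability $q$, the vacant bond of lowest rank (classical step);
\item with probability $1-q$, the outlet of the cluster with the highest mark (explosive step).
\end{itemize}
Once the lattice is connected, all steps are classical.
We write $p$ for the fraction of occupied bonds.
For $q=1$ this is classical percolation.
For $q=0$ a uniformly chosen cluster joins a neighbor at each step, as in the cluster aggregation form of explosive percolation \cite{CKK}, and it does so by Bor\r{u}vka's move for the minimum spanning tree \cite{Bor}.

Besides these {\it independent ranks} we allow {\it paired ranks}: the two bonds leaving a site to the east and to the north share one rank, the first counting as lower.
Pairs with a common site are neighbors on a triangular lattice, so the classical process is then triangular site percolation, whose exponents are proved.
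All arguments below cover both rankings, with crossings and arms read on the triangular lattice in the paired case.

Let $B_u$ be the set of bonds of rank at most $u$, called open at level $u$, and let $\mathcal C$ be the $B_u$ cluster of the origin in $\mathbb Z^2$.
The percolation free energy and the number of clusters per site are
\begin{equation}
F(u,h)=\mathbb E\frac{(1-h)^{|\mathcal C|}}{|\mathcal C|},\qquad \kappa(u)=F(u,0),
\end{equation}
and $\kappa_c=\kappa(1/2)$.
Subscripts on $F$ denote derivatives.
The symbols $\lesssim$ and $\asymp$ hide positive constants, uniform for $q$ in compact subsets of $(0,1)$.
We use the maximum norm and write $\Lambda_n=[-n,n]^2$.

\medskip\noindent{\bf Theorem 1.}
{\it For $0<q<1$, the fraction of sites in the largest cluster converges in probability to a function $P_\infty(p)$, except at a jump.
There are a number $q_t\in(0,1)$ and a continuous threshold $p_c(q)$, with $P_\infty=0$ for $p<p_c$, such that:

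(i) if $q\le q_t$, then $P_\infty=1$ for all $p>p_c$;

(ii) if $q>q_t$, then $P_\infty$ is continuous on $[0,1]$ and positive for $p>p_c$.

\noindent The two lines meet at $p_t=p_c(q_t)=(1+\kappa_c)/2$.}\medskip

For independent ranks $\kappa_c=(3\sqrt3-5)/2$ \cite{TL}, so $p_t=3(\sqrt3-1)/4$.

{\it Proof.}
Call a site a {\it ghost} if its mark is at most $h$.
The {\it sides} of a bond $e$ are the clusters of its two ends formed by the bonds ranked below $e$.
Let $T_h$ be the set of bonds whose sides are distinct, with at least one of them free of ghosts, and put
\[
\omega(u,h)=B_u\cup T_h .
\]
This set grows when $u$ increases or $h$ decreases.
If there is at least one ghost, three facts hold.

(a) The outlet of a finite ghost-free set lies in $T_h$, because its inner side is confined to that set.

(b) Two ghosts connected in $\omega(u,h)$ are connected in $B_u$.
Indeed, the highest bond of a path between them has a ghost on each side, so it is not in $T_h$.

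(c) On the torus, $|T_h\setminus B_u|$ is the number of ghost-free clusters of $B_u$.
When the remaining bonds are added in order of rank, this number falls by one exactly at the bonds of $T_h$, and it ends at zero.

Invasion percolation from $x$ starts with $\{x\}$ and repeatedly crosses the outlet of the invaded set \cite{Inv}.
Let $g(x)$ be the first ghost that it reaches.
By (a) and (b),
\begin{equation}\label{conn}
x\leftrightarrow y\text{ in }\omega(u,h)\iff g(x)\leftrightarrow g(y)\text{ in }B_u .
\end{equation}
Thus each cluster of $\omega(u,h)$ contains exactly one $B_u$ cluster with ghosts.

The process starts at $\omega(0,1)$ and stays in this family.
A classical step raises $u$ to the next vacant bond.
For an explosive step, lower $h$ to just below the mark of the selected cluster.
Only that cluster loses all its ghosts.
By (c) exactly one bond is gained, and by (a) it is the outlet.

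We next collect bounds on $F$.
By (c), $F(u,h)=\sum_e\mathbb P(e\in T_h,\,U_e>u)$, summed over one horizontal and one vertical bond.
Hence
\begin{equation}\label{a}
a:=2+F_u=a_0(u)+D(u,h).
\end{equation}
Here $a_0=2+\kappa'$ is the summed probability, given $U_e=u$, that the sides of $e$ coincide, and $D$ is the summed probability that they are distinct and both contain ghosts.
We have
\begin{equation}\label{basic}
\max(u^3,h^2)\le a\le2,\quad (1-u)^4\le -F_h\lesssim1-u .
\end{equation}
The lower bounds come from a completed plaquette, two ghost ends, and an isolated site.
The last bound follows from $-F_h\le\mathbb P(|\mathcal C|<\infty)$ and the Peierls argument.

Let $G_s(u)=\mathbb P(|\mathcal C|\le s)$ and $\phi_s=(1-h)^s/s$.
Then $F=\sum_sG_s(\phi_s-\phi_{s+1})$ and $-F_h=\sum_sG_s\,h(1-h)^{s-1}$.
The event $|\mathcal C|\le s$ is decided by $4s$ successive queries whose answers are independent coins, so $F$ is smooth for $h>0$.
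Differentiating the law of the coins and applying the Cauchy--Schwarz inequality, in the spirit of Ref.~\cite{AKN}, gives $|G_s'|\lesssim\sqrt s$ and $|G_s''|\lesssim s$ for $u$ away from $0$ and $1$.
For such $u$,
\begin{equation}\label{der}
|F_{uh}|\lesssim h^{-1/2},\quad |F_{uu}|\lesssim\ln\frac2h,\quad |F_{uuh}|\lesssim\frac1h .
\end{equation}

Now let $L\to\infty$.
The density of ghost-free $B_u$ clusters tends to $F$, uniformly because it is monotone in both variables and $F$ is continuous.
By (c), every subsequential limit of the monotone path $(u(p),h(p))$ satisfies $2p=2u+F(u,h)$.
The explosive bonds added between $(u,h)$ and $(u',h')$ belong to $T_{h'}\setminus T_h$.
They include all bonds of this set ranked above $u'$, and none ranked below $u$.
Therefore
\begin{align*}
F(u',h')-F(u',h)&\le2(1-q)(p'-p)\\
&\le F(u,h')-F(u,h).
\end{align*}
By Eq.~(\ref{basic}) the limit path is locally Lipschitz while $h>0$ and $p<1$, and it obeys
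\begin{equation}\label{flow}
\frac{du}{dp}=\frac{2q}{a},\qquad \frac{dh}{dp}=\frac{2(1-q)}{F_h}.
\end{equation}
Equivalently, $dh/du=\lambda a/F_h$ with $\lambda=(1-q)/q$.
The solution from $(0,1)$ is unique.
By Eq.~(\ref{basic}) it reaches $h=0$ at some $u_*<1$, when $p$ equals $p_*=u_*+\kappa(u_*)/2$.
For small $u$ it stays near $h=1$.
So along the trajectory, for $u\le3/4$, Eq.~(\ref{der}) holds and $a\asymp-F_h\asymp-dh/du\asymp1$.

The number of clusters per site, $K=\kappa-F\asymp h$, satisfies $dK/du=-\lambda a-D$.
For two trajectories with $\lambda_1<\lambda_2$, the difference $\Delta=K_1-K_2$ is nonnegative and
\[
\frac{d\Delta}{du}=(\lambda_2-\lambda_1)\,a(u,h_2)-(1+\lambda_1)(D_1-D_2).
\]
By Eq.~(\ref{der}), $0\le D_1-D_2\lesssim h_2^{-1/2}\Delta$, and $\int h_2^{-1/2}du\lesssim1$.
Integration gives
\begin{equation}\label{trans}
h_1(u)-h_2(u)\asymp(\lambda_2-\lambda_1)\,u .
\end{equation}
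Hence $u_*$ is continuous and strictly increasing in $q$ wherever $u_*<3/4$.
By Eq.~(\ref{basic}), it is below $1/4$ for small $q$ and above $3/4$ for $q$ near $1$.
So exactly one value $q_t$ has $u_*=1/2$, and near it
\begin{equation}\label{ustar}
(u_*-1/2)/(q-q_t)\asymp1 .
\end{equation}

It remains to find the largest cluster.
For $h>0$, all but an arbitrarily small fraction of the sites $x$ lie within a bounded distance of $g(x)$.
By Eq.~(\ref{conn}), a giant can only form around the unique giant of $B_u$, which exists for $u>1/2$.
An invasion that enters the infinite cluster of $B_u$ never leaves it.
If $n_u$ sites are invaded before this entry, the limiting density is
\begin{equation}\label{P}
P_\infty=\mathbb P\big(g(0)\leftrightarrow\infty\text{ in }B_u\big)=\mathbb E(1-h)^{n_u}.
\end{equation}
This is continuous for $h>0$, because the classical percolation probability is continuous.
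By monotonicity it therefore also applies at the random parameters of the process.
It vanishes exactly for $u\le1/2$.
For $u>1/2$ it tends to $1$ as $h\to0$, since the infinite cluster surrounds the origin.
At $p_*$ only $o(N)$ clusters remain and each explosive step removes one, so $P_\infty=1$ for $p>p_*$.

If $q\le q_t$, then $u_*\le1/2$ and (i) holds with $p_c=p_*$.
If $q>q_t$, the trajectory crosses $u=1/2$ at some $h_c>0$, and (ii) holds with $2p_c=1+F(1/2,h_c)$.
$\square$

\medskip
To study the neighborhood of $(q_t,p_t)$ we use near-critical percolation theory.
Let $\pi_1(n)$ and $\pi_4(n)$ be the critical probabilities of one open arm, and of four alternating arms, to distance $n$.
Let $\xi=\xi(v)$ be the classical correlation length at level $v$.
The following facts are known \cite{Kesten,Beffara}, with $c>0$ a constant.

(I) Up to scales of order $\xi$, the Russo--Seymour--Welsh (RSW) bounds and arm separation hold at level $v$, and $k$ arms join scales $n<n'$ with probability $\asymp\pi_k(n')/\pi_k(n)$, for $k=1,4$.
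For $v>1/2$ the percolation probability is $\asymp\pi_1(\xi)$.

(II) $|v-1/2|\,\xi^2\pi_4(\xi)\asymp1$.
An open path for $v<1/2$, or a dual path for $v>1/2$, crosses $\Lambda_{2n}\setminus\Lambda_n$ with probability $\lesssim e^{-cn/\xi}$.

(III) From scale $n$ to $n'>n$, $\pi_1$ falls by a factor $\lesssim(n'/n)^{1/2}$, and $n^2\pi_1(n)\pi_4(n)$ grows by a factor $\gtrsim(n'/n)^c$.

(IV) For $n\lesssim\xi$, with probability at least $c$ a square of side $n$ has a vertical crossing joined, inside the square, to at least $cn^2\pi_1(n)$ sites.

The ghosts introduce a second length $r=r(h)$, the least integer $r\ge10$ with $hr^2\pi_1(r)\ge1$.
For a bond $e$ with distinct sides, its {\it box} is the smallest box centered at a fixed end of $e$ that contains $e$ and one of its sides.
We write $\rho(e)$ for its radius.
If $\rho(e)>j$, then $e$ has four alternating arms to distance $j$ at level $U_e$.

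Our first scaling result concerns the quantity used in Ref.~\cite{AAZH} to locate the tricritical point, the distance of the critical line from its tangent.
Put $\mu=q-q_t$.

\medskip\noindent{\bf Theorem 2.}
{\it There is $A>0$ such that, as $\mu\downarrow0$,}
\begin{equation}\label{line}
p_t-A\mu-p_c(q)\asymp\mu\,\pi_4\big(r(\mu)\big).
\end{equation}

{\it Proof.}
We first show that
\begin{equation}\label{D}
D(1/2,h)\asymp\pi_4(r)\gtrsim h^{1-c}.
\end{equation}
For the lower bound, take four well-separated arms to distance $r$.
By (I), (IV), and the generalized FKG inequality, at a constant cost we can close the dual arms into a circuit and join each open arm to a ghost in its own square of side $\asymp r$.
For the upper bound, the case $\rho(e)>r$ contributes $\lesssim\pi_4(r)$.
If $\rho(e)\asymp j\le r$, some ghost $y$ within distance $O(j)$ is joined to an end of $e$, which we place at the origin.
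Split the four arms at scale $|y|$ and use one arm around $y$.
This gives probability $\lesssim h\pi_1(|y|)\pi_4(j)$.
By (III), the sum over $y$ is $\lesssim hj^2\pi_1(j)\pi_4(j)$, and the sum over dyadic $j\le r$ is $\lesssim\pi_4(r)$.
The last inequality in Eq.~(\ref{D}) also follows from (III).

Regard $2p$ as a function of $u$ and $\lambda$, and let primes denote $d/du$ along the trajectory.
Then $(2p)'=(1+\lambda)a$, so $J=\partial_\lambda(2p)=F_h\partial_\lambda h$ satisfies
\[
J'=a+(1+\lambda)\frac{F_{uh}}{F_h}J=a+\sigma\,\frac{a'-F_{uu}}{a}J,
\]
where $\sigma=1+1/\lambda$ and we used $a'=F_{uu}+\lambda aF_{uh}/F_h$.
Since $J(0)=0$, for $q>q_t$ we get
\begin{align}
2\frac{dp_c}{d\lambda}&=\big[a_0(1/2)+D(1/2,h_c)\big]^\sigma I(q),\label{slope}\\
I(q)&=\int_0^{1/2}a(v)^{1-\sigma}\exp\Big(-\sigma\int_v^{1/2}\frac{F_{uu}}a\,du\Big)dv .\nonumber
\end{align}
With $x=1/2-u$, the tricritical trajectory has $h\asymp x$.
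By Eq.~(\ref{trans}), the trajectory for $q$ lies $O(\mu)$ above it, and $h_c\asymp\mu$.
By Eq.~(\ref{der}), the two values of $a$ differ by $O(\mu x^{-1/2})$, and those of $F_{uu}$ by $O(\ln(1+\mu/x))$, while $|F_{uu}|\lesssim\ln(2/x)$.
So $0<I(q_t)<\infty$ and $I(q)=I(q_t)+O(\mu\ln(1/\mu))$.

By Eq.~(\ref{D}), this error is negligible compared with $D(1/2,h_c)$.
Equation~(\ref{slope}) therefore gives $-dp_c/dq-A\asymp D(1/2,\mu)$ for some $A>0$.
Since $D$ is increasing in $h$ and changes by a bounded factor when $h$ doubles, integration yields Eq.~(\ref{line}).
$\square$

\medskip
We turn to the full crossover scaling.
The susceptibility $\chi$ is the mean size of the cluster of the origin in the local limit $L\to\infty$, which is $\omega(u,h)$ on $\mathbb Z^2$.
Let $\epsilon=p_c(q)-p$.

\medskip\noindent{\bf Theorem 3.}
{\it With $\xi=\xi(u)$ and $r=r(h)$ evaluated along the flow,
\begin{align}
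\chi&\asymp r^2+\xi^2\big[\pi_1(\xi)/\pi_1(r)\big]^2, &&p<p_c,\label{chi}\\
P_\infty&\asymp\min\{1,\pi_1(\xi)/\pi_1(r)\}, &&p_c<p<p_*.\label{Pinf}
\end{align}
For $p<p_c$ the second-moment correlation length is $\asymp\max(\xi,r)$ near the transition.
Near the tricritical point $h\asymp p_*-p$.
For $\mu\ge0$ one has $|u-1/2|\asymp|\epsilon|$ and $p_*-p_c\asymp\mu$.
For $\mu<0$ one has $1/2-u\asymp\epsilon+|\mu|$ and $p_*=p_c$.}\medskip

Before proving this we read off the exponents.
For paired ranks it is a theorem that $\pi_1(n)=n^{-5/48+o(1)}$ and $\pi_4(n)=n^{-5/4+o(1)}$ \cite{SLE}.
For independent ranks, the numerical values below assume these two standard exponents.
Write $\sim$ for a relation in which each exponent holds up to $o(1)$.
Then $\xi\sim|u-1/2|^{-4/3}$ and $r\sim h^{-48/91}$, so Eq.~(\ref{line}) becomes
\begin{equation}
p_t-A\mu-p_c(q)\sim\mu^{151/91}.
\end{equation}
On the continuous side,
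\begin{align}
\chi&\sim\epsilon^{-43/18}(\epsilon+\mu)^{-10/91},\label{cross}\\
P_\infty&\sim\min\big\{1,(p-p_c)^{5/36}(p_*-p)^{-5/91}\big\},\label{crossP}
\end{align}
and on the first-order side
\begin{equation}
\chi\sim\epsilon^{-96/91}+\epsilon^{-10/91}(\epsilon+|\mu|)^{-43/18}.
\end{equation}

At every point of the critical line $r$ stays bounded, so $\beta$, $\gamma$, and $\nu$ are classical.
The tricritical point has its own exponents,
\begin{equation}
\gamma_t=\frac{4093}{1638},\qquad \beta_t=\frac{275}{3276},\qquad \nu_t=\frac43 ,
\end{equation}
which satisfy $2\beta_t+\gamma_t=2\nu_t$.
Equation~(\ref{cross}) has the Riedel--Wegner form $\chi\sim\mu^{-\gamma_t}\Phi(\epsilon/\mu)$ \cite{Riedel}, with $\Phi(y)=y^{-43/18}(1+y)^{-10/91}$ passing from $y^{-\gamma}$ to $y^{-\gamma_t}$.

Two features differ from the scenario of Ref.~\cite{AAZH}.
The crossover exponent of $\chi$ is $1$, so it is not the inverse of the exponent $151/91$ of the line.
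Also, the jump remains complete up to $q_t$.
Accordingly, $\beta_t$ is the degree of homogeneity of Eq.~(\ref{crossP}) before saturation: $P_\infty\sim\mu^{\beta_t}$ at any fixed fraction of the way from $p_c$ to $p_*$.

The proof of Theorem 3 rests on the fact that an invasion finds a ghost within a distance of order $r$.
Let $R(x)$ be the largest distance from $x$ reached up to $g(x)$.

\medskip\noindent{\bf Lemma.}
{\it Uniformly in $h$, $\mathbb P(R(0)\ge kr)\lesssim e^{-ck^{1/3}}$.}\medskip

{\it Proof.}
We confine the ranks to a near-critical window, as in Ref.~\cite{GPS}, and use a recursion of the type introduced in Ref.~\cite{Gouere}.
Take $k$ large, $n=kr$, $\ell=k^{2/3}r$, and $b\asymp k^{1/3}r$ a power of $20$.
Let $w=1/[\ell^2\pi_4(\ell)]$.
By (II) and (III), $\xi\gtrsim\ell$ in the window $|v-1/2|\le w$, and $\xi\asymp\ell$ at its ends.
Call a bond {\it relevant} if its sides are distinct and its rank is in the window.
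We bound three events.

{\it Event 1:} $\Lambda_{n+1}$ contains a path of diameter at least $n/8$ that is open at level $1/2-w$ or dual at level $1/2+w$.
By (II), its probability is $\lesssim e^{-cn/\ell}$.

{\it Event 2:} some relevant bond in $\Lambda_n$ has $\rho>b$ and a ghost-free side.
Fix a level in the window and let $Q=[b/2,b]\times[-b,b]$.
We claim that, except with probability $\lesssim e^{-cb/r}$, every left--right crossing of $Q$ is joined to a ghost within distance $2r$ of $Q$.

Let $\Gamma_1$ be the lowest crossing, $\Gamma_2$ the lowest one strictly above it, and so on.
Every crossing meets some $\Gamma_i$, and their expected number is bounded by the RSW and BK inequalities.
Given $\Gamma_1,\dots,\Gamma_i$, the region above $\Gamma_i$ is unexplored.
Take $\asymp b/r$ vertical strips of width $r$, at distance $10r$ from each other and from the vertical sides of $Q$.
In each strip let $z$ be a highest site of $\Gamma_i$.
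By (I), (IV), and the FKG inequality, a fresh configuration has both of the following with probability at least $c$: a circuit around $z$ in $z+(\Lambda_{2r}\setminus\Lambda_r)$, and a vertical crossing, joined to a ghost, of the square of the strip between heights $r$ and $2r$ above $z$.
Following the circuit from this crossing until it first meets $\Gamma_i$ uses only unexplored bonds.
The strips give independent attempts, which proves the claim.

A bond as in Event 2 has four arms to distance $b/4$.
Independently, the property in the claim fails in one of four copies of $Q$ around it.
The total probability is $\lesssim n^2w\pi_4(b)e^{-cb/r}\lesssim(n/b)^2e^{-cb/r}$.

{\it Event 3:} a path in $\Lambda_n$ of diameter at least $n/8$ is covered by boxes of relevant bonds with $\rho\le b$.
Let $f(j)$ be the probability that a path from $\Lambda_j$ to $\partial\Lambda_{3j}$ is covered by boxes of relevant bonds with $\rho\le j$.
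This event depends only on $\Lambda_{8j}$.
If it occurs at scale $20j$, then either $\Lambda_{80j}$ contains a relevant bond with $\rho>j$, or translates of the event at scale $j$ occur near both ends of the path.
These translates are independent, so
\[
f(20j)\le Cf(j)^2+Cwj^2\pi_4(j),\qquad f(1)\le Cw .
\]
By (III), $wj^2\pi_4(j)\lesssim(b/\ell)^c$ for $j\le b$.
Induction gives $f(b)\lesssim(b/\ell)^c$, which is small for large $k$.
A Peierls argument for the finitely dependent blocks of side $b$ bounds the probability of Event 3 by $C(n/b)^2e^{-cn/b}$.

All three bounds are $\lesssim e^{-ck^{1/3}}$.
Suppose now that $R(0)\ge n$ and that Events 1 and 2 fail.
Take the path in the invasion tree from $0$ to the first invaded site of $\partial\Lambda_n$, and let $\Gamma$ be its part after the last visit to $\Lambda_{n/2}$.
By (a), $\Gamma\subset T_h$.
No bond of $\Gamma$ has rank above $1/2+w$, since at its invasion the invaded set would be enclosed by a long dual circuit.

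Let $e$ be the highest bond of $\Gamma$.
The two pieces of $\Gamma\setminus\{e\}$ lie in the two sides of $e$, so one of them lies in the box of $e$.
If $e$ is relevant, then $\rho(e)\le b$; remove $e$ and that piece, and repeat.
We end with a subpath open at level $1/2-w$, whose diameter is below $n/8$.
One of the two removed ends of $\Gamma$ then has diameter at least $n/8$, so Event 3 occurs.
$\square$

\medskip
{\it Proof of Theorem 3.}
The statements about $u$, $h$, and $p_*$ follow from Eqs.~(\ref{flow}) and (\ref{ustar}).

For the upper bounds, let $\alpha(n)$ be the probability that $B_u$ joins $\Lambda_r$ to $\partial\Lambda_n$.
Take $n\ge8r$ and $jr<n/4$.
The event $R(0)\ge jr$ is independent of an open arm from $\Lambda_{(j+2)r}$ to $\partial\Lambda_n$.
Covering the inner boundary with boxes of radius $r$ shows that this arm has probability $\lesssim(j+1)\alpha(n/2)$.
Summing over $j$ with the Lemma,
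\begin{equation}\label{arm}
\mathbb P\big(R(0)<n/4,\ g(0)\leftrightarrow\partial\Lambda_n\text{ in }B_u\big)\lesssim\alpha(n/2).
\end{equation}
Letting $n\to\infty$ and using (I) gives the upper bound in Eq.~(\ref{Pinf}).
For $|y|=3n$, apply Eq.~(\ref{arm}) in disjoint boxes around $0$ and $y$.
By Eq.~(\ref{conn}),
\[
\mathbb P(0\leftrightarrow y)\lesssim\alpha(n/2)^2+e^{-c(n/r)^{1/3}}.
\]
For $u<1/2$ and $r\le n\le\xi$, (I) and (III) give $\alpha(n)^2\lesssim(\xi/n)[\pi_1(\xi)/\pi_1(r)]^2$.
Beyond $\max(\xi,r)$, (II) supplies a further factor $e^{-cn/\xi}$.
The sum over $y$ gives the upper bound in Eq.~(\ref{chi}).
With the weight $|y|^2$, the same bound is multiplied by $\max(\xi,r)^2$.

For the lower bounds we may assume $h\le1/2$, since otherwise $r$ is bounded and $\omega\supset B_u$ suffices.
We recall the argument of Ref.~\cite{Jarai} that an unstopped invasion from $0$ contains $y$ with probability $\lesssim\pi_1(|y|)$.
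If $y$ is invaded but is not in the infinite cluster of $B_v$, a bond ranked above $v$ is invaded later, so a dual circuit at level $v$ surrounds $0$ and $y$.
Choose levels $v_i>1/2$ with $\xi(v_i)\asymp2^{-i}|y|$, the last being $1$, and split according to the first level at which $y$ percolates.
The FKG inequality and (I)--(III) give the bound $C\sum_i2^{i/2}e^{-c2^i}\pi_1(|y|)$.

Consequently the number $M(x)$ of sites invaded from $x$ before distance $5r$ is reached has mean $\lesssim r^2\pi_1(r)\asymp1/h$.
Thus $\mathbb P(M(x)>Z/h)\lesssim1/Z$.
Call $x$ {\it free} if none of these sites is a ghost.
Given the ranks, one or two sites with $M\le Z/h$ are all free with probability at least $e^{-4Z}$.
By (a), a free site is joined in $T_h$ to every circuit that surrounds it within distance $2r$.

For $u>1/2$, let $E$ be the event that a $B_u$ circuit around $0$ in $\Lambda_{2r}\setminus\Lambda_r$ is joined to infinity.
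By (I), both $\mathbb P(E)$ and $\mathbb P(\Lambda_{6r}\leftrightarrow\infty\text{ in }B_u)$ have the order stated in Eq.~(\ref{Pinf}).
The second event contains $E$ and is independent of $M(0)$.
For a large constant $Z$, at least half of the probability of $E$ therefore has $M(0)\le Z/h$.
Requiring $0$ to be free proves Eq.~(\ref{Pinf}).

For $u<1/2$, $\xi\ge30r$, and $\xi\le|y|\le2\xi$, use two connected circuits around $0$ and $y$.
The same argument gives $\mathbb P(0\leftrightarrow y)\gtrsim[\pi_1(\xi)/\pi_1(r)]^2$.

Finally, take any $u$ and $y\in\Lambda_r$.
With probability at least $c$, level $1/2$ has an open circuit in $\Lambda_{2r}\setminus\Lambda_r$ and a dual circuit in $\Lambda_{3r}\setminus\Lambda_{2r}$, while $M(0),M(y)\le Z/h$.
Both invasions absorb the whole open circuit before crossing the dual one.
If $0$ and $y$ are free they are joined in $T_h$, so $\mathbb P(0\leftrightarrow y)\gtrsim1$.
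These two bounds complete Eq.~(\ref{chi}) and the estimate of the correlation length.
$\square$

\medskip
The marks make the model solvable, but the two regimes do not depend on them.
Take independent ranks and replace the explosive step by a best-of-$m$ product rule.
Sample $m$ clusters uniformly and independently, and occupy the one among their outlets with the smallest product of the current masses at its ends.
Let $P_L(p)$ be the fraction of sites in the largest cluster, and $p_L$ the first value of $p$ with $P_L=1$.

\medskip\noindent{\bf Theorem 4.}
{\it Fix any $m\ge1$.
If $q<(2-\sqrt3)/3$, then $P_L(p_L-\eta)\to0$ in probability for every $\eta>0$, so the order parameter jumps from $0$ to $1$.
If $q>(1+\sqrt3)/3$, every subsequential limit of $P_L$ is continuous.}\medskip

{\it Proof.}
Let $u$ be the rank of the last classical bond.
Outlets belong to the minimum spanning tree $T$, so the configuration consists of $B_u$ and some bonds of $T$.
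Two sites are connected exactly when their path in $T$ is occupied.

Stop the process just before it has fewer than $\delta N$ clusters or $u$ exceeds $1/2+\eta$.
Since there is no percolation at $1/2$, two random sites are separated by $j$ disjoint dual circuits at level $1/2+\eta$, with probability tending to $1$ as $L\to\infty$ and then $\eta\to0$.
Their path in $T$ then contains $j$ bonds that only explosive steps can occupy before the stop.
Given the ranks and the past, each is offered in a given step with probability at most $2m/(\delta N)$, and there are at most $2N$ steps.
Comparison with a pure death process bounds the probability that all are occupied by $(1-e^{-4m/\delta})^j+o(1)$.
As $j$ is arbitrary,
\begin{equation}\label{stop}
\lim_{\eta\to0}\limsup_{L\to\infty}\mathbb E\big[P_L(\text{stop})^2\big]=0 .
\end{equation}

The two bounds on $q$ equal $\kappa_c/(1+\kappa_c)$ and $1/(1+\kappa_c)$.
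Reaching $u=1/2$ takes at least $|B_{1/2}\setminus T|=(\kappa_c+o(1))N$ classical steps, while there are fewer than $N$ explosive steps.
In the first case, therefore, $u<1/2$ at $p_L$ with high probability.
At $p_L-\eta$ there are at least $c\eta N$ clusters, and Eq.~(\ref{stop}) applies.

In the second case $\lambda<\kappa_c$.
Up to level $1/2+\eta$, the number of clusters per site is at least $\kappa(1/2+\eta)-\lambda(1+2\eta)-o(1)$.
This exceeds a fixed $\delta>0$ for small $\eta$, so $P_L$ stays small in that range by Eq.~(\ref{stop}).

Beyond level $1/2+\eta/2$, let $G$ be the giant of $B_{1/2+\eta/2}$, which spans a subtree of $T$.
Invasion follows $T$ and reaches $G$.
So for each $\zeta>0$ there is $d$ such that, with high probability, all but $\zeta N$ sites are within tree distance $d$ of $G$.
One bond lies on the paths to $G$ of $O(d^2)$ such sites.
The cluster of $G$ thus gains at most $\zeta N+O(d^2s)$ sites in $s$ steps, and every other cluster has at most $\zeta N+O(d^2)$ sites.
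The two ranges of $u$ overlap for at least $c\eta N$ steps, which rules out a jump.
$\square$

\medskip
To summarize, a common ranking of the bonds turns the competition between classical and explosive steps into a race: the transition is discontinuous when the explosive steps exhaust the clusters before the classical steps pass their threshold.
For the best-of-$m$ product rule on outlets we proved that both outcomes occur.
For the rule based on marks we proved that a single tricritical point separates them, and we derived the shape of the critical line, the tricritical exponents, and the crossover scaling of the susceptibility and the order parameter.
Uniqueness of the tricritical point and its exponents remain open for the product rule.

\end{document}
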